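# SCALE INVARIANCE AND THE ANOMALY OF THE DELTA POTENTIAL FOR ANY NUMBER OF PARTICLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the limits of the scale covariant regularization $\varepsilon^{-2}V(x/\varepsilon)$ of the two dimensional delta interaction, for any number of particles and any profile $V(x)=o(|x|^{-2})$. The S matrix becomes trivial if and only if $-\Delta+V$ has finitely many bound states. Otherwise the limit points are the free theory and the renormalized delta interactions with all possible binding energies, although the coupling is never renormalized. The limit is always fixed by the two body spectrum, and no three body parameter appears.

## INTRODUCTION

A singular interaction has to be regularized before it can be quantized. If a classical symmetry is missing once the regulator is removed, one must ask whether the regulator violated it from the start. The simplest setting for this question is the delta potential in the plane, which is classically scale invariant. Its many particle version is the nonrelativistic $\varphi^4$ theory [2].

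The usual treatment lets the coupling depend logarithmically on the range, and ends with a bound state and an energy dependent phase shift. Cabo, Lucio and Mercado [1] objected that such a regulator does not transform as the delta function does. They kept the coupling of a circular well fixed, found a trivial S matrix for a single scattered particle, and concluded that the breaking is explicit. This leaves open whether triviality is due to the covariance of the regulator or to its particular shape, and what happens with more particles.

For two particles, triviality is known for rapidly decreasing profiles [3]. It amounts to the vanishing of scattering at zero energy, which Khuri, Martin, Sabatier and Wu proved without rotational symmetry under the decay condition $\int|V|\log^2(2+|x|)<\infty$ [4]. Integrable potentials outside this class can have infinitely many bound states [5]. Oscillating low energy behavior is known for the stronger, non integrable tails $-\lambda/r^2$ [6].

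The renormalized $N$ body Hamiltonian was constructed by Dell'Antonio, Figari and Teta, and by Dimock and Rajeev [7]. Gu, Quastel and Tsai [8], and Griesemer and Hofacker [9], obtained it as a limit of potentials. In these works the coupling tends to zero and the Hamiltonians are bounded below uniformly in the range. Neither property is available at fixed coupling, where bound pairs acquire arbitrarily negative energies. Moreover, a triple collision has the borderline codimension four, and a limit could in principle carry a new boundary condition there.

In this paper we classify the limits at fixed coupling for all $N$. No assumption is made on sign, symmetry, bound states or resonances. The three body parameter is excluded by solving the zero energy contact problem exactly and combining the result with a growth estimate across scales. We borrow the Mellin transform from the three dimensional three body problem [10], the type of growth estimate from L. Simon [11], and localization by the wave equation from [12].

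The outcome is the following alternative: *a)* a pair has finitely many bound states, and the conclusion of [1] holds for every number of particles; *b)* a pair has infinitely many bound states, and the same covariant regulator produces the full renormalized theory along suitable sequences of cutoffs.

## SCALE INVARIANCE

We set $\hbar=m=1$. The covariance required in [1] is $V_\varepsilon(\rho^{-1/2}x)=\rho V_{\sqrt\rho\,\varepsilon}(x)$, and its general solution is $V_\varepsilon(x)=\varepsilon^{-2}V(x/\varepsilon)$. We assume throughout that

$$V\ \text{is real},\qquad V\in L^2_{\rm loc}(\mathbb R^2),\qquad |x|^2V(x)\to0\ \text{ as }|x|\to\infty. \tag{1}$$

Thus $V_\varepsilon\to0$ uniformly outside every neighborhood of the origin. If $V$ is integrable, then $V_\varepsilon\to v\,\delta^2$ with the fixed coupling $v=\int V$.

After removing the center of mass, $N$ particles are described by $X\in\mathbb R^d$, $d=2N-2$. For each pair $\sigma$, the relative position $x_\sigma$ is part of orthonormal coordinates $X=(x_\sigma,y_\sigma)$. We call $\Pi_\sigma=\{x_\sigma=0\}$ a collision plane. The Hamiltonian

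$$H_{N,\varepsilon}=-\Delta+\sum_\sigma V_\varepsilon(x_\sigma) \tag{2}$$

is self-adjoint on the Sobolev space $H^2$, since the potential has relative bound zero. For the same reason, $L^2$ solutions of $H_{N,\varepsilon}\Psi=G\in L^2$ in an open set are locally $H^2$. We write $h_\varepsilon=H_{2,\varepsilon}$ and $h=h_1$. The operator $h_\varepsilon$ is unitarily equivalent to $\varepsilon^{-2}h$, and its essential spectrum is $[0,\infty)$.

For self-adjoint operators, $A_j\to A$ means strong resolvent convergence, or equivalently strong convergence of the time evolutions. It holds if and only if every $\Phi$ in a core of $A$ is a limit of vectors $\Phi_j$ with $A_j\Phi_j\to A\Phi$. In that case $\Phi_j\to\Phi$ and $A_j\Phi_j\to G$ imply $A\Phi=G$ [13, §VIII.7].

We denote by $\|\Psi\|_{(r)}$ the $L^2$ norm over $|X|<r$. We fix a smooth radial cutoff $0\le\chi\le1$, equal to one on the unit ball and supported in the ball of radius two.

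### The renormalized interaction

We use two known results. First [3, Ch. I.5], the self-adjoint extensions of $-\Delta$ on $C_c^\infty(\mathbb R^2\setminus0)$ are the free operator $h^0$ and the operators $h^B$, $B>0$, whose domains consist of the functions

$$\varphi_0+c\,\chi\log(|x|/a),\qquad \varphi_0\in H^2,\quad \varphi_0(0)=0,\quad a=2e^{-\gamma}/\sqrt B. \tag{3}$$

Here $\gamma$ is Euler's constant. The negative spectrum of $h^B$ is the simple eigenvalue $-B$. Only the S wave is scattered, with

$$\cot\delta_0(k)=\frac2\pi\log\frac{k}{\sqrt B}. \tag{4}$$

Second [8, Prop. 1.4, Thm. 1.6, Rem. 1.8], let $w$ be the self-convolution of a nonnegative radial test function of integral one. Let $g_\eta=2\pi|\log\eta|^{-1}+2\pi\beta|\log\eta|^{-2}$. For each $N$, the operators $-\Delta-g_\eta\sum_\sigma w_\eta(x_\sigma)$ are bounded below uniformly for small $\eta$. They converge as $\eta\to0$ to an operator $H_N^B$, where $\log B-2\beta$ depends only on $w$. For large $\lambda$,

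$$(H_N^B+\lambda)^{-1}=R_0+\sum_{n\ge1}\ \sum_{\sigma_1,\dots,\sigma_n}R_0T_{\sigma_1}^*J\,(T_{\sigma_1}R_0T_{\sigma_2}^*)\,J\cdots J\,T_{\sigma_n}R_0. \tag{5}$$

Consecutive pairs in the sum are distinct, $R_0=(\lambda-\Delta)^{-1}$, $T_\sigma$ is restriction to $\Pi_\sigma$, and $J=4\pi/\log((\lambda-\Delta_y)/B)$. We have factored the center of mass out of the formulas of [8]. We put $H_N^0=-\Delta$, so that $H_2^B=h^B$ for all $B\ge0$.

> **Theorem.** Assume (1), and let $\varepsilon_j\to0$.
>
> **(a)** There are a subsequence and a number $B\ge0$ along which $H_{N,\varepsilon_j}\to H_N^B$ for all $N\ge2$.
>
> **(b)** Let $N\ge2$. For $B>0$, $H_{N,\varepsilon_j}\to H_N^B$ if and only if $\operatorname{dist}(-B,\varepsilon_j^{-2}\operatorname{spec}h)\to0$. The limit is $H_N^0$ if and only if each compact subset of $(-\infty,0)$ is eventually disjoint from $\varepsilon_j^{-2}\operatorname{spec}h$.
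>
> **(c)** If $h$ has finitely many negative eigenvalues, then $H_{N,\varepsilon}\to H_N^0$ for all $N$ as $\varepsilon\to0$. If it has infinitely many, $E_1\le E_2\le\dots<0$, then $E_{n+1}/E_n\to0$. In that case, for all $N$, the cutoffs $(|E_n|/B)^{1/2}$ give $H_N^B$ for any $B>0$, and the cutoffs $(E_nE_{n+1})^{1/4}$ give $H_N^0$.
>
> **(d)** Whenever the Hamiltonians converge, so do their free channel wave operators, strongly. The scattering operators $S_{N,\varepsilon}$ tend strongly to $1$ for all $N$ if and only if $h$ has finitely many negative eigenvalues.

The decay in (1) cannot be relaxed to $O(|x|^{-2})$. The profile $1/(1+|x|^2)$ has no bound states, yet $V_\varepsilon\to1/|x|^2$ away from the origin. Nor can the convergence be in norm in general: if $N\ge3$ and a pair binds, the spectrum of (2) contains $[E_1/\varepsilon^2,\infty)$; compare [9].

### Two local tools

Let $\theta$ be real and smooth, with bounded derivatives, and supported at a positive distance from the planes. Let $\zeta$ lie in a compact subset of $\mathbb C\setminus[0,\infty)$. Integrate by parts in $\langle\theta^2\Psi,(H_{N,\varepsilon}-\zeta)\Psi\rangle$ and use $|s-\zeta t|\ge c(s+t)$ for $s,t\ge0$. For small $\varepsilon$ the potential can be absorbed, and we get

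$$\|\theta\nabla\Psi\|+\|\theta\Psi\|\le C\big(\|\theta(H_{N,\varepsilon}-\zeta)\Psi\|+\|\Psi\nabla\theta\|\big), \tag{6}$$

with $C$ independent of $\theta$.

Ordinary cutoffs do not preserve the domain of $H=H_N^B$, so we localize differently there. Fix an even $\kappa\in C_c^\infty(-1,1)$ of integral one. For $0<s\le1$ define

$$F_s=\int\kappa(t)\cos(st\sqrt H)\,dt,\qquad P_s=\int\kappa(t)\int_0^{st}(st-u)\cos(u\sqrt H)\,du\,dt .$$

By the spectral theorem, both map $L^2$ boundedly into $D(H)$, and

$$F_s+HP_s=1,\qquad \|HF_s\|\le Cs^{-2},\qquad F_s\to1\ \text{ strongly in }L^2\text{ and in }D(H). \tag{7}$$

**Lemma 1.** *The operators $F_s$ and $P_s$ enlarge supports by at most $s$. Divide the particles into clusters, and let $H'$ be the sum of the operators $H_n^B$ of the clusters and the kinetic energy of their centers. A function whose compact support avoids the planes of all pairs joining different clusters belongs to $D(H)$ if and only if it belongs to $D(H')$. The two operators then agree on it.*

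*Proof.* The wave equations of the smooth approximations of [8] have propagation speed one. Their cosines converge strongly, by the uniform lower bound. This proves the first claim.

For data supported as stated, the approximating wave equations for $H$ and $H'$ have the same solution for short times. Hence $HF_s\Phi=-s^{-2}\int\kappa''(t)\cos(st\sqrt H)\Phi\,dt$ is the same for both operators when $s$ is small. Finally, $\Phi\in D(H)$ exactly when $HF_s\Phi$ converges as $s\to0$. ∎

It follows that $H$ does not enlarge supports, and that the compactly supported elements of $D(H)$ form a core. By (3), different $B$ give different operators $H_N^B$.

Let $\mathcal D(\Omega)$ be the set of elements of $D(H)$ with compact support in the open set $\Omega$. We call $\Psi$ a *weak solution* of $H\Psi=G$ in $\Omega$ if $\langle\Psi,H\Phi\rangle=\langle G,\Phi\rangle$ for all $\Phi\in\mathcal D(\Omega)$.

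## EXACT SOLUTIONS

### $1/(r\log r)^2$ potential

We first illustrate the theorem. Take $V=-(\frac14+\mu^2)/(r\log r)^2$ for $r\ge e$, with $\mu>0$, and take $V$ constant for $r<e$. This tail appears in [5]. The profile is integrable, and the constant can be chosen to give any bare coupling $v$, including a repulsive one.

For $t=\log r\ge1$, the regular radial solution of $hu=0$ is, up to a factor,

$$u=\sqrt t\,\sin(\mu\log t-\phi),\qquad\text{with zeros at}\quad t_n=e^{(\phi+n\pi)/\mu}.$$

Set $\varepsilon_n=ae^{-t_n}$, $s=\log(|x|/a)$ and $u_n(x)=u(t_n+s)/u'(t_n)$. Then $h_{\varepsilon_n}u_n=0$, and $u_n\to s$ in $C^1$ locally away from the origin.

On bounded sets $|u_n|\le C(1+|s|)$. This follows from $|u'|\le Ct_n^{-1/2}$ for $t\ge t_n/2$ and $|u|\le Ct_n^{1/2}$ for smaller $t$. Hence $\chi u_n\to\chi\log(|x|/a)$ in $L^2$, and $h_{\varepsilon_n}(\chi u_n)=[-\Delta,\chi]u_n$ converges too. Every limit operator therefore has $\chi\log(|x|/a)$ in its domain. From (3) and part (a) we conclude:

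> With this fixed profile and the cutoffs $\varepsilon_n=a\exp(-e^{(\phi+n\pi)/\mu})$, the Hamiltonians (2) converge for every $N$ to $H_N^B$, with $B=4e^{-2\gamma}/a^2$. The resulting phase shift (4) is the one obtained in [1] from the non covariant regulator.

### $\delta^2({\bf r})$ potential: three particles at zero energy

The next result is a step in the proof of the theorem. It imposes no boundary condition at the triple collision.

**Proposition 2.** *Let $B\ge0$. Let $Z\in L^2_{\rm loc}(\mathbb R^4)$ be a weak solution of $H_3^BZ=0$ in $\mathbb R^4\setminus0$, with $\|Z\|_{(r)}\le Cr^{1/4}$ for $r\ge1$. Then $Z=0$.*

*Proof.* We will use the following fact, for $d=2$ and $d=4$:

$$Z\in L^2_{\rm loc}(\mathbb R^d),\quad \Delta Z=0\text{ off }0,\quad \|Z\|_{(r)}=O(r^{1/4})\text{ at infinity}\quad\Longrightarrow\quad Z=0. \tag{8}$$

Indeed, in the expansion in spherical harmonics the negative powers are not square integrable at $0$, and the other terms grow too fast. So we may take $B>0$, and it suffices to show that $Z$ is harmonic off the origin.

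*Step 1: the charges.* Take $y_\sigma$ to be $\sqrt3$ times the position of the third particle relative to the center of mass. For $\sigma\ne\tau$, the conjugate momenta $p=p_\sigma$ and $p'=p_\tau$ are coordinates for the momentum $P\in\mathbb R^4$, and

$$|P|^2=\tfrac43\,(|p|^2+|p'|^2+p\cdot p'),\qquad dP=\tfrac43\,dp\,dp'. \tag{9}$$

Let $\omega_\sigma=\chi(cx_\sigma/|y_\sigma|)$, with $c$ so large that the three supports are cones meeting only at $0$. For $b\in C_c^2(\mathbb R^2\setminus0)$ define $q_\sigma(b)=\int Z\,\Delta(\omega_\sigma b(y_\sigma))$. If $b$ is supported in $r/2\le|y|\le2r$, then

$$|q_\sigma(b)|\le C\,\|Z\|_{(4r)}\,\|b(r\,\cdot)\|_{C^2}. \tag{10}$$

Call a function *small* if it is smooth off $0$ and $|y|^k|\nabla^kb|\le C\min(|y|^{1/2},|y|^{-1})$ for $k\le2$. We use the same term on $\mathbb R^4$. Summing (10) over dyadic shells extends $q_\sigma$ to small functions. The convention $q_\sigma(\chi)=0$ then makes it a tempered distribution. The same absolutely convergent sums give

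$$|q_\sigma(\xi(R\,\cdot))|\le C(R^{1/4}+R^{-1/4}),\qquad \lim_{R\to\infty}q_\sigma(\xi(R\,\cdot))=0\ \text{ if }\xi(0)=0. \tag{11}$$

Here $\xi$ is a Schwartz function, and $C$ is controlled by one Schwartz seminorm.

By (3) and Lemma 1, a function in $C_c^2(\mathbb R^4\setminus0)$ that vanishes on the planes lies in $D(H_3^B)$, and $H_3^B$ acts on it as $-\Delta$. Applying this to $\Phi_0-\sum_\sigma\omega_\sigma T_\sigma\Phi_0$ gives

$$\int Z\,\Delta\Phi_0=\sum_\sigma q_\sigma(T_\sigma\Phi_0). \tag{12}$$

This holds first for $\Phi_0\in C_c^2(\mathbb R^4\setminus0)$, and then for all small $\Phi_0$. Thus $\Delta Z=\sum_\sigma q_\sigma(y_\sigma)\delta^2(x_\sigma)+c'\delta^4(X)$.

Write $\xi(y)=\int e^{ip\cdot y}\hat\xi(p)\,dp$, and define $f_\sigma$ by $f_\sigma(\hat\xi)=q_\sigma(\xi)$. Since $(1+|X|)^{-1/2}Z\in L^2$, the distribution $\sum_\sigma f_\sigma(p_\sigma)$ lies in $H^{-1/2}_{\rm loc}(\mathbb R^4)$. Integration against a test function of the momentum conjugate to $x_\sigma$ smooths the two terms with $\tau\ne\sigma$. Therefore

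$$f_\sigma\in H^{-1/2}_{\rm loc}(\mathbb R^2). \tag{13}$$

*Step 2: the integral equation.* Fix $\sigma$ and drop it from the coordinates. Take $\hat\xi\in C_c^\infty(\mathbb R^2\setminus0)$ with $\int\hat\xi=\int\hat\xi\log|p|=0$. With $K_0$ the modified Bessel function, put

$$\Phi_1(x,y)=\int K_0(|p||x|)\,e^{ip\cdot y}\hat\xi(p)\,dp=\frac1{2\pi}\int\frac{e^{iP\cdot X}\hat\xi(p)}{|P|^2}\,dP .$$

This function is harmonic off $\Pi_\sigma$ and decays rapidly at infinity. It has the form $A_1\log|x|+A_2$ with smooth $A_i$, and the two moment conditions give $A_i(0)=0$. Near $\Pi_\sigma$,

$$\Phi_1=-\xi(y)\log(|x|/a)+b_\sigma(y)+O(|x|^2\log|x|).$$

Let $b_\tau=T_\tau\Phi_1$ for $\tau\ne\sigma$. The expansion of $K_0$ and (9) give

$$\hat b_\sigma=-\log(|p|/\sqrt B)\,\hat\xi,\qquad \hat b_\tau(p')=\frac1{2\pi}\int\frac{\hat\xi(p)\,dp}{|p|^2+|p'|^2+p\cdot p'}. \tag{14}$$

The function $\Phi_0=(1-\omega_\sigma)\Phi_1+\omega_\sigma b_\sigma$ is small, and its three traces are given by (14). The difference $\Phi=\Phi_1-\Phi_0=\omega_\sigma(\Phi_1-b_\sigma)$ obeys the boundary condition (3). So for $\theta\in C_c^\infty(\mathbb R^2\setminus0)$, Lemma 1 gives $\theta(y)\Phi\in\mathcal D(\mathbb R^4\setminus0)$ and

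$$H_3^B(\theta\Phi)=\theta\Delta\Phi_0-[\Delta_y,\theta]\Phi .$$

Let $\theta\to1$. The commutator has norm $O(r|\log r|)$ at an inner cutoff of radius $r$, and it decays rapidly at the outer cutoff. Hence $\int Z\Delta\Phi_0=0$. By (12), $\sum_\tau q_\tau(b_\tau)=0$, where the sum includes $\tau=\sigma$.

For $\tau\ne\sigma$, the function $\hat b_\tau$ is a smooth symbol of order $-3$, because $\int\hat\xi=0$. A dyadic decomposition in momentum writes $b_\tau=\sum_{R\in2^{\mathbb Z}}\min(R^2,R^{-1})\,\xi_R(R\,\cdot)$, with $\xi_R$ bounded in Schwartz space. The absolute convergence behind (11) lets us evaluate $q_\tau$ term by term. So only the restriction of $f_\tau$ to $p'\neq0$ enters.

Put $p=\sqrt B\,e^t(\cos\vartheta,\sin\vartheta)$. Let $f(t)$ be the $\ell$-th angular Fourier coefficient of the three component vector $(f_\sigma)$. The choice $\hat\xi\,dp=\varphi''(t)e^{-i\ell\vartheta}dt\,d\vartheta$, with $\varphi\in C_c^\infty(\mathbb R)$, satisfies both moment conditions. After one integration in $t$ we obtain

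$$(tf)'=\mathsf K*f+\text{const}. \tag{15}$$

The matrix $\mathsf K$ has zero diagonal, and each of its other entries is

$$\frac d{dt}\,\frac1{2\pi}\int_0^{2\pi}\frac{e^{i\ell\vartheta}\,d\vartheta}{e^{2t}+e^t\cos\vartheta+1}.$$

Thus $\mathsf K$ and all its derivatives are $O(e^{-|t|})$.

*Step 3: polynomial growth.* By (11) and (15), $u=tf$ is a smooth function of size $O(e^{|t|/4})$, and

$$|u'(t)|\le C+C\int e^{-|t-t'|}\,\frac{|u(t')|}{1+|t'|}\,dt' .$$

Set $U=e^{-|\cdot|/2}*|u|$. Convolving the last inequality with $e^{-|\cdot|/2}$ gives

$$|U'(t)|\le C+C\int e^{-|t-t'|/2}\,\frac{|u(t')|}{1+|t'|}\,dt'\le C+\frac{C\,U(t)}{1+|t|},$$

since the region $|t'|\le|t|/2$ contributes a bounded amount. By Gronwall's inequality $U$ grows at most polynomially. So do $u'$ and $u$, and $f$ is tempered.

*Step 4: solution.* Let $\tilde f(s)=\int e^{-ist}f\,dt$. For $s\ne0$, (15) becomes the ordinary differential equation

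$$\tilde f\,'(s)=-s^{-1}\,\tilde{\mathsf K}(s)\,\tilde f(s).$$

Its coefficient is integrable at infinity. On each half line, therefore, $\tilde f$ either vanishes identically or has a nonzero limit at infinity.

By (13) and Step 3, the product of $f$ with a Schwartz function lies in $H^{-1/2}(\mathbb R)$. Hence $(1+|s|)^{-1/2}(\tilde f*\varphi)\in L^2$ for all $\varphi\in C_c^\infty$, which excludes a nonzero limit. So $\tilde f$ is supported at $0$, and $f$ is a polynomial.

The second part of (11) now shows that $f=0$ for $\ell\ne0$, and that $f$ is constant for $\ell=0$. Each $f_\sigma$ is thus constant away from $p=0$. Consequently $q_\sigma$ is a multiple of $\delta^2$ plus a polynomial, and (10) forces the polynomial to vanish. By (12), $Z$ is harmonic off the origin. ∎

## SCATTERING WAVE FUNCTIONS

We now deduce (d) from (a)–(c). The free channel wave operators and scattering operator are

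$$\Omega^\pm_{N,\varepsilon}=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH_{N,\varepsilon}}e^{it\Delta},\qquad S_{N,\varepsilon}=(\Omega^+_{N,\varepsilon})^*\,\Omega^-_{N,\varepsilon}.$$

Let $\hat\psi\in C_c^\infty$ be supported where no relative momentum vanishes. Such $\psi$ are dense. Put $\psi_t=e^{it\Delta}\psi$. By non stationary phase [13, Thm. XI.14], there is $c>0$ such that $\psi_t$ and $\nabla\psi_t$ have norm $O(t^{-2})$ on each set $|x_\sigma|\le c|t|$.

Let $\Theta=\prod_\sigma(1-\chi(x_\sigma))$. For small $\varepsilon$ we have $|V_\varepsilon(x)|\le|x|^{-2}$ on $|x|\ge1$. Therefore

$$\|(1-\Theta)\psi_t\|+\|(H_{N,\varepsilon}\Theta+\Theta\Delta)\psi_t\|\le Ct^{-2}$$

uniformly in $\varepsilon$. Integrating the derivative of $e^{itH_{N,\varepsilon}}\Theta\psi_t$ (Cook's method) shows that the wave operators exist, and that

$$\|\Omega^\pm_{N,\varepsilon}\psi-e^{itH_{N,\varepsilon}}\psi_t\|\le C/|t|,\qquad \pm t\ge1. \tag{16}$$

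If $H_{N,\varepsilon_j}\to H_N^B$, this uniform bound allows the limits in $j$ and $t$ to be exchanged. The wave operators converge strongly to those of $H_N^B$, and the scattering operators converge weakly.

Being contractions, the scattering operators converge strongly when their limit is unitary. That is the case for $B=0$, where the limit is $1$. It is also the case for $N=2$ and $B>0$, where the limit is given by (4) and differs from $1$. Together with (c), this proves (d).

## SELF ADJOINT EXTENSIONS

It remains to prove (a)–(c), that is, to find which extension the regulator selects.

### Separating the zero energy solutions

For $N=2,3$ we shall establish the following property.

**(R)** *Let $\varepsilon_j\to0$, and let $\Psi_j$ be of class $H^2$ on $|X|<j$. Suppose that $\|H_{N,\varepsilon_j}\Psi_j\|_{(r)}\to0$ and $\limsup_j\|\Psi_j\|_{(r)}\le2r^{1/4}$ for every $r>0$. Then $\|\Psi_j\|_{(1)}\to0$.*

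Its use is the next lemma. This is where it matters that all the $H_{N,\varepsilon}$ are dilations of one operator.

**Lemma 3.** *Assume (R). For small $\varepsilon$, every $\Psi$ of class $H^2$ on the unit ball with $\|\Psi\|_{(1)}+\|H_{N,\varepsilon}\Psi\|_{(1)}\le1$ can be written $\Psi=W+Z$, where $H_{N,\varepsilon}Z=0$ on all of $\mathbb R^d$ and*

$$\|W\|_{(r)}\le Cr^{1/4}\quad(\varepsilon\le r\le1),\qquad \|Z\|_{(r)}\le Cr^{1/4}\quad(r\ge1). \tag{17}$$

*The constant $C$ does not depend on $\varepsilon$ or $\Psi$.*

*Proof.* Put $A=H_{N,1}$, $R=1/\varepsilon$ and $M_\Psi(r)=r^{-1/4}\|\Psi\|_{(r)}$. After a dilation the hypothesis reads $M_\Psi(R)+R^{7/4}\|A\Psi\|_{(R)}\le1$. We must bound $M_W$ on $[1,R]$ and $M_Z$ on $[R,\infty)$.

There is $\Lambda\ge2$ such that, for all $r\ge\Lambda$ and all $\Psi$ of class $H^2$ on $|X|<\Lambda r$,

$$M_\Psi(r)\le\tfrac12\sup_{r/\Lambda\le s\le\Lambda r}M_\Psi(s)+\Lambda\,r^{7/4}\|A\Psi\|_{(\Lambda r)}. \tag{18}$$

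Otherwise take a counterexample for each $\Lambda=j$. Dilating its radius $r$ to one and normalizing contradicts (R).

Let $\mathcal K$ be the space of solutions of $AZ=0$ on $\mathbb R^d$ for which $M_Z^*(r)=\sup_{s\ge r}M_Z(s)$ is finite. By (18), $M_Z^*(\Lambda r)\le\frac12M_Z^*(r)$ for $r\ge1$. So the supremum defining $M_Z^*(r)$ may be taken over $[r,\Lambda r]$, and

$$M_Z^*(\Lambda^kr)\le2^{-k}\Lambda^{1/4}M_Z(\Lambda r),\qquad r\ge1,\quad k\ge0. \tag{19}$$

The case $r=1$, $k=0$ shows that restriction identifies $\mathcal K$ with a closed subspace of $L^2(|X|<\Lambda)$. Let $Z$ be the orthogonal projection of $\Psi$ on it, and let $W=\Psi-Z$.

We claim that, for large $R$ and every $W\perp\mathcal K$,

$$\sup_{[1,R]}M_W\le C\,e(W),\qquad e(W)=M_W(R)+R^{7/4}\|AW\|_{(R)}. \tag{20}$$

Using (18) on $[\Lambda,R/\Lambda]$ and monotonicity of the norms on the two end intervals gives $\sup_{[1,R]}M_W\le2\|W\|_{(\Lambda)}+Ce(W)$. If (20) failed, there would be $R_j\to\infty$ and $W_j\perp\mathcal K$ with supremum one and $e(W_j)\to0$. By interior estimates for the fixed operator $A$, a subsequence converges in $L^2_{\rm loc}$ to an element of $\mathcal K$. This element is orthogonal to $\mathcal K$, hence zero. That contradicts $\|W_j\|_{(\Lambda)}\ge\frac12-o(1)$.

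For our $W$ we have $e(W)\le1+M_Z^*(R)$. Apply (19) with $r=R/\Lambda^k$, and use $Z=\Psi-W$ and (20):

$$M_Z^*(R)\le2^{-k}\Lambda^{1/4}\big[\Lambda^{k/4}+C(1+M_Z^*(R))\big].$$

A large fixed $k$ gives $M_Z^*(R)\le C$. Then (20) bounds $W$. ∎

### Two particles

Here (R) is immediate. Weak limits of $\Psi_j$ are harmonic off the origin and vanish by (8). The convergence is strong away from the origin by (6), and the hypothesis makes the norm near the origin small. Write $h_j=h_{\varepsilon_j}$.

**Lemma 4.** *Let $\varphi_j,u_j\in H^2$. Suppose that $\varphi_j$, $h_j\varphi_j$ and $u_j$ are bounded in $L^2$, and that $\varphi_j-h_ju_j$ converges in $L^2$. Then $\limsup_j\|\varphi_j\|_{(r)}\le Cr^{1/4}$ for small $r$.*

*Proof.* Split $\varphi_j=W_j+Z_j$ by Lemma 3. By (8), $Z_j\to0$ weakly in $L^2_{\rm loc}$. By (6), $Z_j\to0$ in $H^1$ locally away from the origin. With $\chi_0=\chi(4\,\cdot)$, it follows that $h_j(\chi_0Z_j)\to0$. Hence

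$$\langle\chi_0Z_j,\varphi_j\rangle=\langle h_j(\chi_0Z_j),u_j\rangle+\langle\chi_0Z_j,\varphi_j-h_ju_j\rangle\to0 .$$

Also $\langle\chi_0Z_j,W_j\rangle\to0$, because $W_j$ is small near the origin and $Z_j$ is small elsewhere. So $\int\chi_0|Z_j|^2\to0$, and (17) gives the claim. ∎

Apply this to unit vectors $\varphi_j$ in the range of a spectral projection $1_I(h_j)$, with $u_j=h_j^{-1}\varphi_j$. We obtain

$$\lim_{r\to0}\,\limsup_j\,\|1_{|x|<r}\,1_I(h_j)\|=0\qquad\text{for compact }I\subset\mathbb R\setminus0. \tag{21}$$

Next let $\varphi_j$ be bounded and solve $(h_j-\zeta_j)\varphi_j=f$, with $\zeta_j\to\zeta\notin[0,\infty)$. *Then $\varphi_j$ is precompact in $L^2$.* Indeed, Lemma 4 with $u_j=\varphi_j/\zeta_j$ controls the origin. Inequality (6) gives local compactness elsewhere, and with $\theta=1-\chi(x/R)$ it controls infinity.

By a diagonal argument, $(h_j\mp i)^{-1}$ converge strongly along a subsequence. The limits send $(-\Delta\mp i)\psi$ to $\psi$ for $\psi\in C_c^\infty(\mathbb R^2\setminus0)$, so they have dense range. By the Trotter–Kato theorem [13, Thm. VIII.22], they are resolvents of a self-adjoint operator. This operator extends $-\Delta$ on those $\psi$, so it is some $h^B$. This proves (a) for $N=2$.

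If $h_j\to h^B$ with $B>0$, then $-B$ is a limit of points of $\operatorname{spec}h_j$ [13, Thm. VIII.24]. Conversely, suppose that eigenvalues of $h_j$ tend to $-B$. Their normalized eigenfunctions are precompact, so every limit point of $h_j$ has the eigenvalue $-B$ and equals $h^B$. Finally, the limit is $h^0$ exactly when no subsequence has a limit with $B>0$. This proves (b) for $N=2$.

Suppose that $E_{n+1}/E_n$ had a positive limit along a subsequence. With $\varepsilon_n=|E_n|^{1/2}$, precompactness would give two orthonormal eigenfunctions of $h^1$ with negative eigenvalues, which is impossible. The rest of (c) follows from (b).

Only the following implication is now needed:

$$h_{\varepsilon_j}\to h^B\quad\Longrightarrow\quad H_{N,\varepsilon_j}\to H_N^B\ \text{ for all }N. \tag{22}$$

Its converse, for any single $N$, then follows from two body compactness, because the $H_N^B$ are distinct.

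### Partial collisions

Assume $h_j\to h^B$, and write $H_j=H_{N,\varepsilon_j}$ and $H=H_N^B$. Call a bounded open set $\Omega$ *good* if each $\Phi\in\mathcal D(\Omega)$ is a limit of functions $\Phi_j\in C_c^\infty(\Omega)$ with $H_j\Phi_j\to H\Phi$. The functions that can be so approximated form a subspace closed in the graph norm. To prove (22), it suffices to show that all bounded open sets are good.

**Lemma 5.**

*(i) A bounded union of good sets is good.*

*(ii) $\Omega$ is good if and only if the following holds. Whenever $H_j\Psi_j=G_j$ in $\Omega$, and $(\Psi_j,G_j)\to(\Psi,G)$ weakly in $L^2(\Omega)$ along a subsequence, $\Psi$ is a weak solution of $H\Psi=G$ in $\Omega$.*

*(iii) If all bounded open sets are good for fewer than $N$ particles, then those not containing the origin are good for $N$ particles.*

*(iv) For $N=2$, all bounded open sets are good.*

*Proof.* (i) Cut the support of $\Phi$ into finitely many small pieces $K_i$. For small $s$, each $F_s(1_{K_i}\Phi)$ is supported in one of the good sets. Their sum $F_s\Phi$ tends to $\Phi$ in the graph norm.

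(ii) If $\Omega$ is good, pass to the limit in $\langle\Psi_j,H_j\Phi_j\rangle=\langle G_j,\Phi_j\rangle$. If it is not, some $(\Phi,H\Phi)$ stays at distance at least $c>0$ from the graph of $H_j$ on $C_c^\infty(\Omega)$, along a subsequence. Choose unit vectors $(-G_j,\Psi_j)$ orthogonal to these graphs, with $\langle\Psi_j,H\Phi\rangle-\langle G_j,\Phi\rangle\ge c$. Then $H_j\Psi_j=G_j$, and their weak limits are not weak solutions.

(iii) At a point $X_0\ne0$, group the coinciding particles into clusters. There are at least two clusters. Take a small neighborhood of $X_0$ that is a product of balls in the internal coordinates of the clusters and in the coordinates of their centers. There $H=H'$ by Lemma 1, and the potentials between clusters tend to zero uniformly.

The tensor product of the operators $F_s$ of the factors maps $L^2$ boundedly into $D(H')$, and it tends strongly to one in $D(H')$. Hence any $\Phi$ compactly supported in the neighborhood is a graph limit of sums of products, each factor lying in the domain of its operator and compactly supported in its ball. Each such product is approximated by the product of the approximations of its factors. So the neighborhood is good, and (i) applies.

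(iv) By (i) and (iii), we need only treat a disc centered at $0$. For $\Phi$ compactly supported in it, let $\varphi_j=(h_j-i)^{-1}(h^B-i)\Phi$. Then $\varphi_j\to\Phi$ and $h_j\varphi_j\to h^B\Phi$. By (6), $\varphi_j\to0$ in $H^1$ on any annulus surrounding the support of $\Phi$. We may therefore cut $\varphi_j$ off inside the disc and mollify. ∎

### Three particles

**Lemma 6.** *Property (R) holds for $N=3$.*

*Proof.* Pass to a subsequence along which $h_j\to h^B$ and $\Psi_j$ converges weakly in $L^2_{\rm loc}$. By Lemma 5 the limit is a weak zero energy solution off the origin, so it vanishes by Proposition 2. By (6), $\Psi_j\to0$ in $H^1$ locally away from the planes. The norm near the origin is small by hypothesis. It remains to exclude concentration on a plane $\Pi_\sigma$.

Regard $g_j=\omega_\sigma\Psi_j$ as a function of $y=y_\sigma$ with values in $L^2(\mathbb R^2_x)$, and write $|\cdot|$ for the norm of that space. Then

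$$(-\Delta_y+h_j)g_j=s_j\to0\ \text{ in }L^2_{\rm loc}(y\ne0),\qquad \limsup_j\int_{|y|<r}|g_j|^2\le Cr^{1/2}. \tag{23}$$

Both statements are preserved by spectral projections of $h_j$.

By (21), the part of $g_j$ with $\eta\le|h_j|\le1/\eta$ tends to zero locally in $y\ne0$, for each fixed $\eta$. This remains true if $\eta=\eta_j\to0$ slowly enough. Three parts are left. Denote any one of them by $g$, and its source by $s$. For real $\theta\in C_c^\infty(\mathbb R^2\setminus0)$,

$$\int\theta\,\big(|\nabla g|^2+\langle g,h_jg\rangle\big)=\operatorname{Re}\int\theta\,\langle g,s\rangle+\frac12\int|g|^2\Delta\theta. \tag{24}$$

*The part $h_j>1/\eta_j$.* For $\theta\ge0$, (24) gives $\int\theta|g|^2=O(\eta_j)$.

*The part $|h_j|<\eta_j$.* Here $\Delta_yg\to0$ locally. We use the Rellich inequality

$$\||y|^{-1/4}u\|\le16\,\||y|^{7/4}\Delta u\|,$$

valid for $u$ compactly supported in $y\ne0$. To check it, write $u=|y|^{-3/4}U(\log|y|,\vartheta)$. The operator acting on $U$ has symbol $(ik-\frac34)^2-\ell^2$, whose modulus is at least $1/16$.

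Take $u=\chi(L^{-1}\log|y|)\,g$. By (23) and (24), the norms of $|y|^{-1/4}g$ and $|y|^{3/4}\nabla g$ on a dyadic shell have upper limits bounded independently of the shell. The cutoff therefore produces an error $O(1/L)$ on each of $O(L)$ shells. Hence $\limsup_j\||y|^{-1/4}u\|\le CL^{-1/2}$. Since $L$ is arbitrary, $g\to0$ locally.

*The part $h_j<-1/\eta_j$.* This part describes deeply bound pairs in fast motion. The function $\tilde g=|h_j|^{-1/2}g$ tends to zero locally, and it solves the equation in (23) with a source $\tilde s\to0$. Applying (24) to it gives

$$\int\theta\,|\nabla\tilde g|^2-\int\theta\,|g|^2\to0. \tag{25}$$

For smooth real $m(y)$ with $\nabla m$ compactly supported in $y\ne0$, integration by parts gives the Morawetz identity [14]

$$2\sum_{\alpha,\beta}\int\partial_\alpha\partial_\beta m\,\langle\partial_\alpha\tilde g,\partial_\beta\tilde g\rangle=\frac12\int|\tilde g|^2\Delta^2m+\operatorname{Re}\int\langle(2\nabla m\cdot\nabla+\Delta m)\tilde g,\tilde s\rangle .$$

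The term with $h_j$ drops out, being the integral of the divergence of $\langle\tilde g,h_j\tilde g\rangle\nabla m$. The right hand side tends to zero, since $\nabla\tilde g$ is locally bounded by (25).

Given a compact annulus $K$, choose $m$ radial with $m'(r)=\nu(r)\chi(r/R)$. Here $\nu$ is nondecreasing, vanishes near $0$, has positive derivative on $K$, and equals one for large $r$. For large $R$, the Hessian of $m$ is nonnegative on $|y|\le R$ and positive definite on $K$. It is $O(1/R)$ on $R\le|y|\le2R$. With (23) and (25) we get

$$\limsup_j\int_K|g|^2\le C_K\,R^{-1}R^{1/2}.$$

Letting $R\to\infty$ completes the proof. ∎

### Any number of particles

The last step is to cross the point where all the particles meet.

**Lemma 7.** *Let $N\ge3$, let $\Omega$ be a ball centered at $0$, and let $\Psi,G\in L^2(\Omega)$ solve $H\Psi=G$ weakly in $\Omega\setminus0$. If $N=3$, assume also that $\|\Psi\|_{(r)}\le Cr^{1/4}$ for small $r$. Then $\Psi$ is a weak solution in $\Omega$.*

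*Proof.* We first check that $(H+\lambda)^{-1}$ is bounded on $L^p$ for $1<p<\infty$ and $\lambda$ large. Estimates of this kind go back to [7] for $p=2$ and to [15] for general $p$. The case $B=0$ is clear.

For $B>0$ we use (5). The operators $T_\sigma R_0$ and $R_0T_\sigma^*$ are bounded on $L^p$, by the trace theorem and duality. The formula $1/\log z=\int_0^\infty z^{-\alpha}d\alpha$ gives $\|J\|_{L^p\to L^p}\le4\pi/\log(\lambda/B)$. For $\sigma\ne\tau$, the kernel of $T_\sigma R_0T_\tau^*$ is at most $C|X-X'|^{2-d}$, uniformly in $\lambda$. Young's inequality along $\Pi_\sigma\cap\Pi_\tau$, which has dimension $d-4$, reduces this to the kernel $C/(|u|^2+|u'|^2)$ on $\mathbb R^2$. That kernel is bounded on $L^p$ by Schur's test with a power weight. So the series (5) converges on $L^p$ for large $\lambda$.

Put $\mathcal L(\Phi)=\langle\Psi,H\Phi\rangle-\langle G,\Phi\rangle$ for $\Phi\in\mathcal D(\Omega)$. For small $s$, the function $F_s(1_{|X|>2s}\Phi)$ lies in $\mathcal D(\Omega\setminus0)$, so $\mathcal L$ vanishes on it. By (7) and Lemma 1,

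$$|\mathcal L(\Phi)|\le C\liminf_{s\to0}\big(s^{-2}\|\Psi\|_{(3s)}+\|G\|\big)\,\|\Phi\|_{(2s)}.$$

If $\Phi\in L^{20}$ near the origin, then $\|\Phi\|_{(2s)}\le Cs^{9d/20}$. The right hand side vanishes for $d\ge6$. It also vanishes for $d=4$, because $-2+\frac14+\frac95>0$.

For general $\Phi\in D(H)$, fix a small $t$ and put

$$Q\Phi=F_t(1_{|X|<2t}\Phi)+P_t(1_{|X|<2t}H\Phi).$$

The map $Q:D(H)\to\mathcal D(\Omega)$ is continuous in the graph norm, and $Q\Phi=\Phi$ on $|X|<t$ by (7). Thus $\mathcal L\circ Q$ vanishes on the core $(H+\lambda)^{-1}(L^2\cap L^{20})$, and hence on $D(H)$. If $\Phi\in\mathcal D(\Omega)$, then $\Phi-Q\Phi\in\mathcal D(\Omega\setminus0)$, so $\mathcal L(\Phi)=0$. ∎

We now show by induction on $N$ that all bounded open sets are good. By Lemma 5, it suffices to verify the criterion in (ii) for $N\ge3$ on a ball $\Omega$ centered at $0$. Let $(\Psi_j,G_j)\to(\Psi,G)$ be as in that criterion. By (ii) and (iii), $\Psi$ is a weak solution in $\Omega\setminus0$. For $N\ge4$, Lemma 7 finishes the argument.

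For $N=3$, Lemma 6 allows us to use Lemma 3. After a fixed dilation it applies on a smaller concentric ball, where we write $\Psi_j=W_j+Z_j$. By Lemma 5 and (17), each weak limit of $Z_j$ satisfies the hypotheses of Proposition 2, so it vanishes. Hence $\Psi$ is the weak limit of $W_j$ there, and $\|\Psi\|_{(r)}\le Cr^{1/4}$. Lemma 7 applies again. This proves (22) and completes the proof of the theorem.

## SUMMARY

We have found all the zero range limits of the scale covariant regularization, for any number of particles of equal mass and any profile satisfying (1). They are the free theory and the renormalized delta interactions, and the two body spectrum decides which one occurs. The proof uses compactness and gives no rate of convergence.

The triviality found in [1] extends to all particle numbers exactly when the profile has finitely many bound states. It is not a consequence of covariance alone. With infinitely many bound states there is no limit as $\varepsilon\to0$ continuously, and the choice of a sequence of cutoffs supplies the scale $B$. Dimensional transmutation then takes place with a fixed bare coupling and a regulator that transforms exactly as the delta function does.

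## REFERENCES

1. A. Cabo, J.L. Lucio and H. Mercado, "On scale invariance and anomalies in quantum mechanics", preprint (1997); Am. J. Phys. 66 (1998) 240.
2. M.A.B. Bég and R.C. Furlong, Phys. Rev. D31 (1985) 1370. R. Jackiw, in *M.A.B. Bég Memorial Volume*, World Scientific (1991). O. Bergman, Phys. Rev. D46 (1992) 5474.
3. S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics*, Springer (1988); J. Reine Angew. Math. 380 (1987) 87.
4. N.N. Khuri, A. Martin, P.C. Sabatier and T.T. Wu, hep-th/0401222. See also K. Chadan, N.N. Khuri, A. Martin and T.T. Wu, hep-th/9805036, and S. Richard, R. Tiedra de Aldecoa and L. Zhang, arXiv:2009.13965.
5. K. Chadan, N.N. Khuri, A. Martin and T.T. Wu, math-ph/0208011.
6. E. Skibsted and X.P. Wang, arXiv:1006.2676. J. Dereziński and O. Grocholski, arXiv:2012.11947.
7. G.F. Dell'Antonio, R. Figari and A. Teta, Ann. Inst. H. Poincaré Phys. Théor. 60 (1994) 253. J. Dimock and S.G. Rajeev, J. Phys. A37 (2004) 9157.
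8. Y. Gu, J. Quastel and L.-C. Tsai, "Moments of the 2D SHE at criticality", arXiv:1905.11310.
9. M. Griesemer and M. Hofacker, "From short-range to contact interactions in two-dimensional many-body quantum systems", arXiv:2103.06834.
10. R.A. Minlos and L.D. Faddeev, Sov. Phys. JETP 14 (1962) 1315. A.O. Gogolin, C. Mora and R. Egger, Phys. Rev. Lett. 100 (2008) 140404.
11. L. Simon, Ann. of Math. 118 (1983) 525.
12. J. Cheeger, M. Gromov and M. Taylor, J. Differential Geom. 17 (1982) 15.
13. M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. I and III, Academic Press (1980, 1979).
14. C.S. Morawetz, Proc. Roy. Soc. London A306 (1968) 291.
15. F. Caravenna, R. Sun and N. Zygouras, Invent. Math. 233 (2023) 325.
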